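\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\p{\mathcal{P}}

\begin{document}
\title{Envelopes of holomorphy that do not preserve bounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every infinite dimensional complex Banach space contains a bounded balanced open set whose $H_b$-envelope is not an $H_b$-domain of holomorphy, and on which some function of bounded type extends to the envelope without being of bounded type. Thus a question of Hirschowitz has a negative answer in every such space, and a theorem of Carando and Muro needs an additional hypothesis. We prove that theorem for bounded star-shaped sets whose Minkowski functional is uniformly continuous on bounded sets. Neither boundedness nor uniformity can be omitted in any infinite dimensional space. We also show that the $H_b$-envelopes over a separable space are exactly the domains of existence. Finally, we compute the sheets of the spectrum of $H_b(B_{\ell_p})$ and deduce that extensions to this spectrum are of bounded type, a property which fails for an equivalent norm.
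\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with the following question: when a holomorphic function of bounded type on a domain of a complex Banach space is continued to the $H_b$-envelope of the domain, is it still of bounded type? Here the $H_b$-envelope is the largest Riemann domain to which all the functions of bounded type extend. A companion question is whether the envelope is an $H_b$-domain of holomorphy, that is, whether taking the envelope a second time adds nothing. In $\C^n$ both answers are affirmative. We will see that both are negative in \emph{every} infinite dimensional Banach space, even for bounded balanced sets.

We begin with the positive results. Theorem~\ref{star} describes the envelope of a star-shaped open set $U$ by means of polynomial hulls. If $U$ is bounded and its Minkowski functional is uniformly continuous on bounded sets, both questions have affirmative answers (Theorem~\ref{positive}). Our main result, Theorem~\ref{main}, shows that these hypotheses are needed. Every infinite dimensional space contains a bounded balanced set with continuous Minkowski functional, and an unbounded one with Lipschitz Minkowski functional, for which both answers are negative. It follows that every such space contains a bounded balanced domain of holomorphy, with Lipschitz Minkowski functional, which is not an $H_b$-domain of holomorphy (Corollary~\ref{levi}).

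In Section~\ref{which} we ask which Riemann domains are $H_b$-envelopes. Over a separable space they are exactly the domains of existence, and in infinite dimensions each of them is the envelope of a domain for which bounded type is not preserved (Theorem~\ref{envelopes}).

The last section treats the same question for the spectrum of $H_b(B_E)$. For $E=\ell_p$, $1<p<\infty$, we find the radius of every sheet and prove that extensions to the spectrum are of bounded type (Theorem~\ref{lp}). This is false for an equivalent norm on $\ell_p$ (Example~\ref{renorming}).

\medskip

The Cartan--Thullen theory for functions of bounded type goes back to Dineen \cite{Din70}. Hirschowitz constructed envelopes for functions of a given type and asked whether the extensions keep their type \cite[Remarque 1.8]{Hir72}; see also \cite{Mur12}. The closest earlier work is that of Carando and Muro \cite{CM}. They located the $H_b$-envelope inside the spectrum, described it for balanced sets, and answered the bounded type case of Hirschowitz's question with an unbounded balanced subset of $c_0$ \cite[Example 2.8]{CM}. They also stated that both questions above have affirmative answers for all bounded balanced sets \cite[Theorem 2.4]{CM}. \emph{Our results contradict these two assertions.} The proof in \cite{CM} uses that $rU$ is $U$-bounded for $r<1$, which need not hold. Theorem~\ref{positive} is a corrected and more general statement, and Example~\ref{ball} is a short counterexample to the first assertion which is independent of Section~\ref{balanced}.

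The spectrum was studied by Aron, Cole and Gamelin \cite{ACG}, and its analytic structure by Aron, Galindo, Garc\'{\i}a and Maestre \cite{AGGM}. Whether extensions to the spectrum of a ball are of bounded type was left open in \cite[Section 5]{CM}, where a part of the spectrum of $H_b(B_{\ell_p})$ is treated for integer $p$. It was left open again by Carando, Muro and Vieira \cite{CMV}. They proved that the sheets for $B_{\ell_p}$ are balls, estimated their radii, and observed that the question for $\ell_p$ would be settled if their lower estimate were always exact. We prove that it is. Statement numbers for \cite{CM} and \cite{CMV} refer to the arXiv versions.

\bigskip

Throughout, $E$ is a complex Banach space with open unit ball $B_E$ and dual $E'$, and $\p(E)$ is the algebra of continuous polynomials on $E$. We write $\|f\|_A=\sup_A|f|$. For a Riemann domain $(X,p)$ over $E$, $d_X(x)$ is the supremum of the radii of the balls about $x$ in $X$, and $d_X(A)=\inf_A d_X$. For an open set $U\subset E$, $d_U$ is the distance to $E\setminus U$. A set $A\subset X$ is \emph{$X$-bounded} if $p(A)$ is bounded and $d_X(A)>0$. The holomorphic functions on $X$ form the algebra $H(X)$. Those which are bounded on $X$-bounded sets are \emph{of bounded type}, and form the Fr\'echet algebra $H_b(X)$.

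Let $X$ be connected and $\F\subset H(X)$. An \emph{$\F$-extension} is a morphism $\tau\colon X\to Z$ into a connected Riemann domain such that each $f\in\F$ equals $\tilde f\circ\tau$ for some $\tilde f\in H(Z)$. It is the \emph{$\F$-envelope} if, for every $\F$-extension $\nu\colon X\to Z'$, there is a morphism $\mu\colon Z'\to Z$ with $\mu\circ\nu=\tau$. We call $X$ an \emph{$H_b$-domain of holomorphy} if the identity is its $H_b(X)$-envelope, and a \emph{domain of existence} if the identity is its $\{f\}$-envelope for some $f\in H(X)$. Our general reference is \cite{Muj86}.

\section{The $H_b$-envelope of a star-shaped set}

The polynomial hull of a bounded set $A\subset E$ is
$$\widehat A=\{x\in E:\ |P(x)|\le\|P\|_A\text{ for every }P\in\p(E)\}.$$
Dilating and translating polynomials, and testing on linear functionals, we get
\begin{equation}\label{hull}
\widehat{\lambda A}=\lambda\widehat A,\qquad \widehat A+C\subset\widehat{A+C},\qquad \sup_{x\in\widehat A}\|x\|=\sup_{x\in A}\|x\|.
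\end{equation}
For an open set $U$, let $\widetilde U$ be the union of the hulls of all $U$-bounded sets. This set is denoted $\widehat U_{\p(E)}$ in \cite{CM}. If $A$ is $U$-bounded and $0<r<d_U(A)$, then $A+rB_E$ is $U$-bounded and its hull contains $\widehat A+rB_E$. Hence $\widetilde U$ is open and
\begin{equation}\label{distance}
d_{\widetilde U}(\widehat A)\ge d_U(A).
\end{equation}

We call an open set $U$ \emph{star-shaped} if $0\in U$ and $tU\subset U$ for $0\le t\le1$. Then $U=\{\mu_U<1\}$, where $\mu_U(x)=\inf\{t>0: x\in tU\}$ is the Minkowski functional.

The next lemma is essentially contained in \cite[Section 1]{CM}. We include a direct proof.

\begin{lemma}\label{continuity}
Let $\tau\colon X\to Z$ be an $H_b$-extension and $z\in Z$. For all $k\ge0$ and $h_1,\dots,h_k\in E$, the functional $f\mapsto D_{h_1}\cdots D_{h_k}\tilde f(z)$ is continuous on $H_b(X)$.
\end{lemma}
\begin{proof}
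Let $G$ be the set of points where the conclusion holds. By Cauchy's inequalities, $G\supset\tau(X)$. If $z\in G$ and $z'$ lies in a ball of $Z$ about $z$, Taylor's formula writes each functional at $z'$ as a pointwise limit of linear combinations of functionals at $z$. So $z'\in G$ by the Banach--Steinhaus theorem. It follows that $G$ is open and closed, and $G=Z$.
\end{proof}

For balanced sets the following is \cite[Theorem 2.2]{CM}. The approximation step is the classical summation of a power series in its Mittag-Leffler star.

\begin{theorem}\label{star}
Let $U\subset E$ be a star-shaped open set. Then $\widetilde U$ is star-shaped, it is balanced if $U$ is, and it is the $H_b$-envelope of $U$. The extension $\tilde f$ of $f\in H_b(U)$ satisfies $\|\tilde f\|_{\widehat A}\le\|f\|_A$ for every $U$-bounded set $A$. In particular, $U$ is an $H_b$-domain of holomorphy if and only if $\widetilde U=U$.
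\end{theorem}
\begin{proof}
The assertions about the shape of $\widetilde U$ follow from \eqref{hull}. Let $A\subset RB_E$ be $U$-bounded and let $\rho B_E\subset U$. For $x\in A$ and $0<t\le1$ we have $d_U(tx)\ge t\,d_U(A)$, while $d_U(tx)\ge\rho/2$ for $0\le t\le\rho/(2R)$. So $[0,1]A$ is $U$-bounded. The same is then true of $\Omega A$, for some bounded convex open neighbourhood $\Omega$ of $[0,1]$ in $\C$.

Let $\theta$ map the unit disc conformally onto $\Omega$, with $\theta(0)=0$, and put $a=\theta^{-1}(1)$. For $f\in H_b(U)$ and $x\in A$, write
$$f(\theta(\zeta)x)=\sum_{k\ge0}Q_k(x)\zeta^k\qquad(|\zeta|<1).$$
Each $Q_k$ is a fixed linear combination of the first $k+1$ terms of the Taylor series of $f$ at $0$, so $Q_k\in\p(E)$. Cauchy's inequalities give $\|Q_k\|_A\le\|f\|_{\Omega A}$. Therefore $\sum a^kQ_k$ converges to $f$ uniformly on $A$, and $\p(E)$ is dense in $H_b(U)$.

A sequence of polynomials converging to $f$ in $H_b(U)$ converges uniformly on $\widehat A$ for every $U$-bounded set $A$. Each point of $\widetilde U$ is interior to one of these hulls. So the limit is a holomorphic extension $\tilde f$ of $f$, and it satisfies the stated inequality.

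Finally, let $U\to(Z,q)$ be any $H_b$-extension and $z\in Z$. The extension of a polynomial $P$ is $P\circ q$. By Lemma~\ref{continuity}, there are $c>0$ and a $U$-bounded set $A$ such that $|P(q(z))|\le c\|P\|_A$ for all $P\in\p(E)$. Applying this to the powers of $P$, we get $q(z)\in\widehat A$. Thus $q$ is the required morphism from $Z$ to $\widetilde U$.
\end{proof}

\begin{proposition}\label{criterion}
Let $U$ be a star-shaped open set and $C\subset\widetilde U$. Then $\tilde f$ is bounded on $C$ for every $f\in H_b(U)$ if and only if $C\subset\widehat A$ for some $U$-bounded set $A$. If all the extensions are of bounded type, then $\widetilde U$ is an $H_b$-domain of holomorphy.
\end{proposition}
\begin{proof}
If every $\tilde f$ is bounded on $C$, the uniform boundedness principle gives $c>0$ and a $U$-bounded set $A$ with $\|\tilde f\|_C\le c\|f\|_A$ for all $f$. Taking powers of polynomials yields $C\subset\widehat A$. The converse is part of Theorem~\ref{star}.

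If all the extensions are of bounded type, each $\widetilde U$-bounded set $C$ thus satisfies $\widehat C\subset\widehat A\subset\widetilde U$ for some $A$. Now apply Theorem~\ref{star} to $\widetilde U$.
\end{proof}

We can now give the corrected form of \cite[Theorem 2.4]{CM}. The dilation argument comes from that paper.

\begin{theorem}\label{positive}
Let $U$ be a bounded star-shaped open set such that $\mu_U$ is uniformly continuous on bounded sets. Then every $f\in H_b(U)$ extends to a function in $H_b(\widetilde U)$, and $\widetilde U$ is an $H_b$-domain of holomorphy.
\end{theorem}
\begin{proof}
For $0<r<1$ we have $\mu_U<r$ on $rU$. By uniform continuity, $rU+\varepsilon B_E\subset U$ for some $\varepsilon>0$, so $rU$ is $U$-bounded. If $C$ is $\widetilde U$-bounded, then $r^{-1}C\subset\widetilde U\subset\widehat U$ for some $r<1$. Hence $C\subset\widehat{rU}$, and Proposition~\ref{criterion} applies.
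\end{proof}

\section{Envelopes of balanced sets in infinite dimensional spaces}\label{balanced}

In this section we show that, in every infinite dimensional space, Theorem~\ref{positive} fails as soon as boundedness or uniformity is removed.

\begin{theorem}\label{main}
Every infinite dimensional Banach space $E$ contains balanced open sets $U_1$ and $U_2$, with $U_1$ bounded, $\mu_{U_1}$ continuous and $\mu_{U_2}$ Lipschitz, such that for $U=U_1$ and for $U=U_2$:
\begin{enumerate}
\item[\rm(a)] the $H_b$-envelope $\widetilde U$ is not an $H_b$-domain of holomorphy;
\item[\rm(b)] some $f\in H_b(U)$ has an extension to $\widetilde U$ which is not of bounded type.
\end{enumerate}
\end{theorem}

For the proof we need a bounded sequence whose polynomial hull contains a given point, although no finite union of small balls about its terms has that point in its hull. It will be obtained in three lemmas. The vectors in the first one are the polynomial phase vectors familiar from coding theory. We use Weil's estimate \cite{Wei48}: if $q>m$ is prime and $g\in\mathbb F_q[t]$ is nonconstant of degree at most $m$, then $|\sum_{t\in\mathbb F_q}e^{2\pi ig(t)/q}|\le(m-1)\sqrt q$.

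\begin{lemma}\label{design}
Given $m\ge1$ and $0<\varepsilon<1$, there is a finite set $V$ of unit vectors in some $\ell_2^d$ such that $|\langle v,v'\rangle|\le\varepsilon$ for distinct $v,v'\in V$, and
$$P(0)=\frac1{|V|}\sum_{v\in V}P(v)$$
for every holomorphic polynomial $P$ of degree at most $m$.
\end{lemma}
\begin{proof}
Take a prime $q>m$ with $((m-1)\sqrt q+1)/(q-1)\le\varepsilon$. Put $d=q-1$ and index the coordinates by $t\in\mathbb F_q\setminus\{0\}$. Let $V$ consist of the vectors
$$v_a(t)=d^{-1/2}\exp\big(2\pi i(a_1t+\dots+a_mt^m)/q\big),\qquad a\in\mathbb F_q^m.$$
Weil's estimate gives $|\langle v_a,v_b\rangle|\le\varepsilon$ for $a\ne b$.

Let $1\le k\le m$. The average over $a$ of $v_a(t_1)\cdots v_a(t_k)$ vanishes unless $t_1^j+\dots+t_k^j=0$ in $\mathbb F_q$ for $j=1,\dots,m$. Since $k<q$, Newton's identities would then give $t_1\cdots t_k=0$, which is impossible. So all nonconstant monomials of degree at most $m$ have average zero.
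\end{proof}

For the rest of the section $E$ is infinite dimensional, $\eta=1/100$ and $\delta=\eta/16$. We fix unit vectors $z,u\in E$ and a norm one $\gamma\in E'$ with $\gamma(z)=1$ and $\gamma(u)=0$, and we put $H=\ker\gamma$. Recall the complex form of Dvoretzky's theorem \cite{Mil71}: for each infinite dimensional Banach space $G$ and each $d$, there is a linear map $T\colon\ell_2^d\to G$ with $\|v\|\le\|Tv\|\le2\|v\|$.

\begin{lemma}\label{system}
There are sequences $(x_n)$ in $H$ and $(\gamma_n)$ in $E'$ such that $\|x_n\|\le2$, $\|\gamma_n\|\le3$,
$$\gamma_n(z)=\gamma_n(u)=0,\qquad\gamma_n(x_n)=1,\qquad|\gamma_j(x_n)|\le\eta/2\quad(j\ne n),$$
and $0$ belongs to the polynomial hull of $\{x_n:n\ge1\}$.
\end{lemma}
\begin{proof}
We construct the sequences in finite blocks. At step $m$, let $F$ be the span of $z$, $u$ and the vectors already chosen. Choose finitely many norm one functionals $\psi_i$ with $\|y\|\le2\max_i|\psi_i(y)|$ for $y\in F$. Let $G$ be the intersection of $H$ with the kernels of the $\psi_i$ and of the $\gamma_j$ already chosen. For $y\in F$ and $g\in G$ we have $\|y\|\le2\|y+g\|$, and hence $\|g\|\le3\|y+g\|$.

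Take $V\subset\ell_2^d$ from Lemma~\ref{design} with $\varepsilon=\eta/2$, and $T\colon\ell_2^d\to G$ from Dvoretzky's theorem. The new vectors are $Tv$, for $v\in V$. To $Tv$ we associate a Hahn--Banach extension of the functional $y+Tw\mapsto\langle w,v\rangle$ on $F\oplus T\ell_2^d$, whose norm is at most $3$.

Functionals from one block vanish on the vectors of all other blocks, so the displayed relations hold. If $P\in\p(E)$ has degree at most $m$, then $P(0)$ is the average of $P$ over the $m$-th block. This proves the last assertion.
\end{proof}

For $N\ge1$ we define
\begin{multline*}
K_N=(4\delta B_E+\C u)\\
\cup\{\lambda(z+x_n)+\zeta u+h:\ n\le N,\ |\lambda|\le1,\ \zeta\in\C,\ \|h\|\le2\delta\}.
\end{multline*}

\begin{lemma}\label{separation}
For each $N$ there is $P\in\p(E)$ with $\|P\|_{K_N}<|P(z/2)|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{system}, each $x\in K_N$ satisfies $|\gamma(x)|\le2$, and there is $n\le N$ such that
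\begin{equation}\label{small}
|\gamma(x)-\gamma_n(x)|\le\eta,\qquad|\gamma_j(x)|\le\eta\quad(j\ne n).
\end{equation}
For $x\in4\delta B_E+\C u$ one may take $n=1$. Consider the homogeneous Bernstein polynomials of a step function,
$$M_k(s,t)=\sum_{i=k+1}^{2k+1}\binom{2k+1}{i}s^it^{2k+1-i}.$$
They satisfy $M_k(s,t)+M_k(t,s)=(s+t)^{2k+1}$ and $M_k(0,t)=0$. For $|s|\le\eta$ and $|t|\le3$ we also have $|M_k(s,t)|\le4^k\eta^{k+1}3^k\le(12\eta)^k$. Put
$$P=\gamma^{2k+1}-\sum_{j=1}^NM_k(\gamma_j,\gamma-\gamma_j).$$
Then $P(z/2)=4^{-k}/2$. For any $n\le N$ we can also write
$$P=M_k(\gamma-\gamma_n,\gamma_n)-\sum_{j\le N,\ j\ne n}M_k(\gamma_j,\gamma-\gamma_j).$$
So \eqref{small} gives $\|P\|_{K_N}\le N(12\eta)^k$. Since $12\eta<1/4$, any large $k$ will do.
\end{proof}

We can now construct the two sets. The second one uses an idea of \cite[Example 2.8]{CM}: points that belong to the envelope only because of distant parts of the domain.

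\begin{proof}[Proof of Theorem~\ref{main}]
Let $C=\{(z+x_n)/2:n\ge1\}$. By Lemma~\ref{system} and \eqref{hull}, $z/2\in\widehat C$. It suffices to find sets $U$ of the required kinds such that
\begin{enumerate}
\item[(i)] each $U$-bounded set is contained in some $K_N$;
\item[(ii)] $C$ is $\widetilde U$-bounded.
\end{enumerate}
Indeed, (i) and Lemma~\ref{separation} give $z/2\notin\widetilde U$. By (ii) and Theorem~\ref{star}, $z/2$ belongs to the $H_b$-envelope of $\widetilde U$. This proves (a), and (b) follows from Proposition~\ref{criterion}.

\smallskip
\emph{The bounded set.} For $j\ne n$ we have $\|x_n-x_j\|\ge(1-\eta/2)/3>1/4$. Put $\delta_n=\delta/(2n)$ and define $\chi\colon H\to[0,1]$ by
$$\chi(w)=\max\Big\{0,\ 1-\frac{\big|\|w-x_n\|-\delta\big|}{\delta_n}\Big\}\quad\text{if }\|w-x_n\|<2\delta,$$
with $\chi=0$ outside these balls. The function $\chi$ is continuous, it is Lipschitz on each of the balls, and it vanishes for $\|w\|\ge3$. Let
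$$U_1=\delta B_E\cup\{\lambda(z+w):\ w\in H,\ |\lambda|<\chi(w)\}.$$
This is a balanced subset of $4B_E$. A vector $x\notin H$ has a unique representation $\lambda(z+w)$ with $w\in H$, given by $\lambda=\gamma(x)$ and $w=x/\gamma(x)-z$. Put $\sigma(x)=\chi(w)/|\lambda|$ for such $x$, and $\sigma=0$ on $H$. Since $\sigma(x)=0$ whenever $|\gamma(x)|<\|x\|/4$, the function $\sigma$ is continuous on $E\setminus\{0\}$. A vector $x\ne0$ belongs to $U_1$ exactly when $\max\{\delta/\|x\|,\sigma(x)\}>1$, and this maximum equals $1/\mu_{U_1}(x)$. So $U_1$ is open and $\mu_{U_1}$ is continuous.

To prove (i), let $A$ be $U_1$-bounded and $x\in A$. If $\|x\|<2\delta$, then $x$ lies in every $K_N$. Otherwise $x=\lambda(z+w)$, where $0<|\lambda|<1$ and $\big|\|w-x_n\|-\delta\big|<\delta_n$ for some $n$. In particular $x\in K_N$ for all $N\ge n$. Move $w$ radially away from $x_n$ to a point $w'\in H$ with $\|w'-x_n\|=\delta+\delta_n$, and put $x'=\lambda(z+w')$. Then $\|x-x'\|<2\delta_n\le\delta$, so $\|x'\|>\delta$. Since $\chi(w')=0$, we get $x'\notin U_1$. Hence $d_{U_1}(A)\le2\delta_n=\delta/n$, and $A\subset K_N$ for $N\ge\delta/d_{U_1}(A)$.

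To prove (ii), fix $n$ and consider
$$A_n=\{\lambda(z+w):\ |\lambda|=3/4,\ w\in H,\ \|w-x_n\|=\delta\}.$$
The function $\sigma$ equals $4/3$ on $A_n$ and is Lipschitz on $A_n+\varepsilon B_E$ for small $\varepsilon$. So $A_n$ is $U_1$-bounded. By the maximum principle, applied in $\lambda$ and along complex lines in $H$, the hull $\widehat{A_n}$ contains all points $\lambda(z+w)$ with $|\lambda|\le3/4$, $w\in H$ and $\|w-x_n\|\le\delta$.

Now let $\|h\|<\delta/16$ and write $(z+x_n)/2+h=\lambda(z+w)$ with $w\in H$. Then $\lambda=1/2+\gamma(h)$, so $1/4\le|\lambda|\le3/4$. Moreover
$$\lambda(w-x_n)=h-\gamma(h)(z+x_n),$$
which gives $\|w-x_n\|\le16\|h\|<\delta$. Thus $\widehat{A_n}$ contains the ball of radius $\delta/16$ about $(z+x_n)/2$. The radius does not depend on $n$, and (ii) follows.

\smallskip
\emph{The set with Lipschitz Minkowski functional.} Let
$$L=\{\lambda(z+x_n)+n\zeta u:\ n\ge1,\ |\lambda|=|\zeta|\le1\},\qquad U_2=L+\delta B_E.$$
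Both sets are balanced, and $U_2$ is open. If $x\in tU_2$, then
$$x+h\in tL+(t\delta+\|h\|)B_E\subset(t+\|h\|/\delta)U_2.$$
So $\mu_{U_2}$ is $(1/\delta)$-Lipschitz.

To prove (i), let $x=\lambda(z+x_n)+n\zeta u+h$ be a point of $U_2$ with $\|x\|\le R$, where $|\lambda|=|\zeta|\le1$ and $\|h\|<\delta$. Then $n|\lambda|=\|n\zeta u\|\le R+4$. Take $N\ge(R+4)/\delta$. If $n\le N$, then $x\in K_N$. If $n>N$, then $|\lambda|<\delta$ and $\|x-n\zeta u\|<4\delta$, so again $x\in K_N$.

To prove (ii), note that the circle $\{(z+x_n)/2+n\zeta u:|\zeta|=1/2\}$ lies in $L$. Its distance to $E\setminus U_2$ is therefore at least $\delta$. Its hull contains its centre $(z+x_n)/2$, and \eqref{distance} gives $d_{\widetilde U_2}(C)\ge\delta$.
\end{proof}

As a consequence, the Levi problem for functions of bounded type has a negative solution in every infinite dimensional space. This may be compared with Sibony's domain of holomorphy in $\C^2$ on which all bounded holomorphic functions extend to a larger domain \cite{Sib75}.

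\begin{corollary}\label{levi}
Every infinite dimensional Banach space contains a bounded balanced open set $W$, with $\mu_W$ Lipschitz, which is a domain of holomorphy but not an $H_b$-domain of holomorphy. In fact, for each sequence in $W$ converging to a boundary point, some function in $H(W)$ is unbounded on the sequence.
\end{corollary}
\begin{proof}
Put $Y=\widetilde U_2$ and $W=Y\cap4B_E$. The set $C$ above is $W$-bounded and $z/2\in\widehat C\setminus W$. So $W$ is not an $H_b$-domain of holomorphy.

Suppose $\mu_Y(x)<t$, so that $x\in\widehat{tA}$ for some $U_2$-bounded set $A$. Let $s>t+\|h\|/\delta$. On the bounded set $s^{-1}(tA+h)$, the Lipschitz function $\mu_{U_2}$ has supremum less than $1$. This set is therefore $U_2$-bounded, and its hull contains $(x+h)/s$. Hence $\mu_Y(x+h)\le\mu_Y(x)+\|h\|/\delta$, and $\mu_W=\max\{\mu_Y,\|\cdot\|/4\}$ is Lipschitz.

Let $(y_k)\subset W$ converge to $y\in\partial W$. If $\|y\|=4$, the function $1/(4-\psi)$ is unbounded on the sequence, where $\psi\in E'$ has norm one and $\psi(y)=4$. Otherwise $y\in\partial Y$. By \eqref{distance}, the sequence is then not contained in the hull of any $U_2$-bounded set, and Proposition~\ref{criterion} provides the function.
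\end{proof}

\section{Domains which are $H_b$-envelopes}\label{which}

We have seen that an $H_b$-envelope need not be an $H_b$-domain of holomorphy. The next theorem says which domains do occur as envelopes. All Riemann domains in this section are connected.

\begin{theorem}\label{envelopes}
Let $(Y,q)$ be a Riemann domain over an infinite dimensional Banach space $E$.
\begin{enumerate}
\item[\rm(a)] If $Y$ is a domain of existence, then it is the $H_b$-envelope of a dense connected open subset $X$ such that some function in $H_b(X)$ has an extension to $Y$ which is not of bounded type. If $Y$ is a balanced open subset of $E$, then $X$ can be taken balanced.
\item[\rm(b)] If $E$ is separable and $Y$ is the $H_b$-envelope of some Riemann domain, then $Y$ is a domain of existence.
\end{enumerate}
\end{theorem}

Recall that the $\F$-envelope of $X$ is a connected component of the space of germs of families of holomorphic functions indexed by $\F$ \cite[Chapter XIII]{Muj86}. In particular it does not change if $X$ is replaced by a connected open subset and $\F$ by the family of restrictions. Distinct points of the envelope over the same point of $E$ carry distinct families of germs. Moreover, if all the germs at a point continue to the ball of radius $r$, then the envelope contains a ball of radius $r$ about that point.

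Part (a) rests on the fact that removing a very thin set can make any holomorphic function of bounded type.

\begin{lemma}\label{thin}
Let $(Y,q)$ be a Riemann domain over an infinite dimensional space, and let $w\colon Y\to(0,\infty)$ be continuous. There is a dense connected open set $X\subset Y$ such that $d_X\le w$ on $X$ and every function in $H(X)$ extends holomorphically to $Y$. If $Y$ is a balanced open subset of $E$, then $X$ can be taken balanced.
\end{lemma}
\begin{proof}
Let $\rho$ be the path length metric of $Y$, with lengths measured in $E$. By Zorn's lemma there is a maximal set $D\subset Y$ such that
$$\rho(y,y')\ge\min\{w(y),w(y')\}\quad\text{for distinct }y,y'\in D.$$
In the balanced case we take $D$ maximal among subsets of $Y\setminus\{0\}$. By the continuity of $w$, each point of $Y$ has a neighbourhood containing at most one point of $D$. Put $S=D$ in the general case, and
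$$S=Y\cap\{\lambda y:\ y\in D,\ |\lambda|\ge1\}$$
in the balanced case. Let $X=Y\setminus S$, which is balanced in the second case.

The set $S$ is closed in $Y$, and near each point $x_0\in Y$ it is contained, in the chart $q$, in a finite dimensional subspace. This is clear if $S=D$. In the balanced case the disc $\{\lambda x_0:|\lambda|\le1\}$ is compact in $Y$, so it has a neighbourhood containing only finitely many points of $D$. Hence a small ball about $x_0$ meets only finitely many of the closed sets $\{\lambda y:|\lambda|\ge1\}$, $y\in D$. This proves the claim, and shows that $X$ is open and dense.

Let $x\in X$, with $x\ne0$ in the balanced case. By maximality there is $y\in D$ with $\rho(x,y)<w(x)$. Since $y\notin X$, we get $d_X(x)\le w(x)$. The inequality at $0$ follows by continuity.

Finally, let $f\in H(X)$ and $x_0\in S$. Work in a small ball about $x_0$, in which $S$ is contained in a finite dimensional subspace $F$. For a small vector $v\notin F$, the function
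$$x\longmapsto\frac1{2\pi}\int_0^{2\pi}f(x+e^{it}v)\,dt$$
is holomorphic near $x_0$. It agrees with $f$ on the dense set of points outside $F+\C v$. So $f$ extends to $Y$. Applying this to locally constant functions shows that $X$ is connected.
\end{proof}

We also need the standard examples of entire functions which are not of bounded type. By the Josefson--Nissenzweig theorem \cite{Jos75,Nis75}, the dual of an infinite dimensional space contains a weak-star null sequence $(\psi_n)$ of norm one functionals. For $a\in E$ and $r>0$, the series
\begin{equation}\label{entire}
g(x)=\sum_{n\ge1}\big(2\psi_n(x-a)/r\big)^n
\end{equation}
converges locally uniformly on $E$. By Cauchy's inequalities, $g$ is unbounded on $a+rB_E$.

\begin{proof}[Proof of Theorem~\ref{envelopes}]
(a) Let $Y$ be the domain of existence of $f$. Take $y_0\in Y$, and let $g$ be as in \eqref{entire} with $a=q(y_0)$ and $r<d_Y(y_0)$. Then $g\circ q\notin H_b(Y)$. Apply Lemma~\ref{thin} with $w=(1+|f|+|g\circ q|)^{-1}$. Both $|f|$ and $|g\circ q|$ are at most $1/d_X$ on $X$, so both functions belong to $H_b(X)$.

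The inclusion $X\to Y$ is an $H_b$-extension, and it is the $\{f|_X\}$-envelope. Every $H_b$-extension of $X$ is an $\{f|_X\}$-extension, so $Y$ is the $H_b$-envelope of $X$.

(b) We use the classical category argument. Let $Y$ be the $H_b$-envelope of $X$, and let $Q$ be a countable dense subset of $E$. By the Poincar\'e--Volterra theorem, the dense set $Y_0=q^{-1}(Q)$ is countable. Consider the following countably many subsets of $H_b(X)$.
\begin{itemize}
\item For distinct $y,y'\in Y_0$ with $q(y)=q(y')$, the set of all $f$ such that $\tilde f$ has the same germ at $y$ and at $y'$.
\item For $y\in Y_0$, rational $r>d_Y(y)$ and $c\in\mathbb N$, the set of all $f$ such that $\|d^k\tilde f(y)/k!\|\le cr^{-k}$ for every $k$.
\end{itemize}
These sets are absolutely convex, and they are closed by Lemma~\ref{continuity}. By the properties of envelopes recalled above, none is absorbing. So they are nowhere dense, and some $f$ lies outside all of them.

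Let $\iota\colon Y\to Z$ be the $\{\tilde f\}$-envelope of $Y$. If $\iota$ identified two distinct points, it would identify two nearby points of $Y_0$, and $f$ would belong to a set of the first kind. So $\iota$ is injective.

If $\iota$ were not onto, $\iota(Y)$ would have a boundary point $\zeta\in Z$. Choose a rational $r>0$ such that the extension of $\tilde f$ is bounded on a ball of radius $2r$ about $\zeta$. Choose $y\in Y_0$ with $\iota(y)$ in the ball of radius $r$ about $\zeta$. Then $d_Y(y)<r$, and Cauchy's inequalities put $f$ in a set of the second kind. Hence $\iota$ is an isomorphism.
\end{proof}

If $E$ has a Schauder basis, the domains of existence in $E$ are the pseudoconvex domains \cite{GK72}. In that case, a domain in $E$ is an $H_b$-envelope if and only if it is pseudoconvex.

Lemma~\ref{thin} also shows that bounded type can be lost when the envelope is simply the unit ball.

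\begin{example}\label{ball}
In every infinite dimensional Banach space there is a balanced open set $U\subset B_E$ whose $H_b$-envelope is $B_E$, and a function in $H_b(U)$ whose extension is unbounded on $\frac12B_E$.
\end{example}
\begin{proof}
Take $g$ as in \eqref{entire} with $a=0$ and $r=1/2$. Lemma~\ref{thin}, applied to $Y=B_E$ and $w=(1+|g|)^{-1}$, gives a balanced set $U$ with $g\in H_b(U)$. All functions in $H_b(U)$ extend to $B_E$, so $B_E\subset\widetilde U$ by Theorem~\ref{star}. The reverse inclusion follows from \eqref{hull}.
\end{proof}

\section{On the spectrum of $H_b(B_E)$}

Let $M_b(U)$ denote the set of nonzero continuous scalar homomorphisms of $H_b(U)$. The Gelfand extension of $f\in H_b(U)$ is the function $\varphi\mapsto\varphi(f)$. We recall some facts for reflexive $E$ from \cite{ACG,AGGM}; see also \cite[Sections 2 and 3]{CMV}.

For $\varphi\in M_b(E)$ and $z\in E$, put $\pi(\varphi)=\varphi|_{E'}\in E$ and $\varphi^z(f)=\varphi(f(\cdot+z))$. Then $(M_b(E),\pi)$ is a Riemann domain over $E$. Its connected components, or \emph{sheets}, are the sets $\{\varphi^z:z\in E\}$, and $\pi(\varphi^z)=\pi(\varphi)+z$. The \emph{radius} $R(\varphi)$ is the infimum of the numbers $r$ such that $|\varphi(f)|\le\|f\|_{rB_E}$ for all $f$, and
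\begin{equation}\label{radius}
R(\varphi)=\sup\{|\varphi(P)|^{1/m}:\ m\ge1,\ P\text{ is $m$-homogeneous},\ \|P\|\le1\}.
\end{equation}
Restriction identifies the Riemann domain $M_b(B_E)$ with the open subset $\{R<1\}$ of $M_b(E)$. So the distance to its boundary is
$$d(\varphi)=\sup\{r:\ R(\varphi^z)<1\text{ whenever }\|z\|<r\}.$$

For $E=\ell_p$ and $\pi(\varphi)=0$, it is proved in \cite[Theorem 3.3]{CMV} that the sheet of $\varphi$ in $M_b(B_{\ell_p})$ is a ball whose radius lies between $(1-R(\varphi)^p)^{1/p}$ and $(1-\sup_{m\ge p}\|\varphi_m\|)^{1/\lceil p\rceil}$. Here $\varphi_m$ is the restriction of $\varphi$ to the $m$-homogeneous polynomials. We show that the first number is always the exact value.

\begin{theorem}\label{lp}
Let $1<p<\infty$. If $\varphi\in M_b(\ell_p)$ and $\pi(\varphi)=0$, then
\begin{equation}\label{formula}
R(\varphi^z)^p=R(\varphi)^p+\|z\|^p\qquad(z\in\ell_p).
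\end{equation}
Consequently, the sheets of $M_b(B_{\ell_p})$ are the sets $\{\varphi^z:\|z\|^p<1-R(\varphi)^p\}$, where $\pi(\varphi)=0$ and $R(\varphi)<1$. Every $\psi\in M_b(B_{\ell_p})$ satisfies
$$R(\psi)^p+d(\psi)^p\le1,$$
and the Gelfand extension of every $f\in H_b(B_{\ell_p})$ is of bounded type on $M_b(B_{\ell_p})$.
\end{theorem}
\begin{proof}
The definition of $R$ gives $|R(\varphi^z)-R(\varphi^{z'})|\le\|z-z'\|$. So we may assume that $z\ne0$ is supported in the first $N$ coordinates. Let $T$ be the projection which annihilates these coordinates.

For a polynomial $Q$, the difference $Q-Q\circ T$ belongs to the ideal of $\p(\ell_p)$ generated by the first $N$ coordinate functionals. Since $\varphi$ vanishes on them, $\varphi(Q)=\varphi(Q\circ T)$. As in \cite{CMV}, it follows that
$$\varphi^z(Q)=\varphi\big(x\mapsto Q(z+Tx)\big).$$
If $Q$ is $m$-homogeneous, $\|Q\|\le1$ and $r>R(\varphi)$, we get $|\varphi^z(Q)|\le(\|z\|^p+r^p)^{m/p}$. By \eqref{radius}, this proves the inequality $\le$ in \eqref{formula}.

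For the reverse inequality, put $t=\|z\|$. Take a norm one functional $\gamma$, depending only on the first $N$ coordinates, with $\gamma(z)=t$. Testing on $\gamma$ settles the case $R(\varphi)=0$. Otherwise, let $P$ be $m$-homogeneous, with $\|P\|\le1$ and $s=|\varphi(P)|^{1/m}>0$. For $j,k\ge1$, the polynomial $Q=(P\circ T)^j\gamma^k$ is homogeneous of degree $n=mj+k$, and
$$|\varphi^z(Q)|=s^{mj}t^k.$$
Put $\alpha=mj/n$ and $\beta=k/n=1-\alpha$. If $\|x\|\le1$, then $\|Tx\|^p+\|x-Tx\|^p\le1$, so
$$|Q(x)|^{p/n}\le\|Tx\|^{p\alpha}\|x-Tx\|^{p\beta}\le\alpha^\alpha\beta^\beta.$$
By \eqref{radius},
$$R(\varphi^z)^p\ge\Big(\frac{s^p}{\alpha}\Big)^\alpha\Big(\frac{t^p}{\beta}\Big)^\beta.$$
The possible values of $\alpha$ are dense in $(0,1)$. Letting $\alpha\to s^p/(s^p+t^p)$ gives $R(\varphi^z)^p\ge s^p+t^p$. Taking the supremum over $P$ proves \eqref{formula}.

Every $\psi\in M_b(B_{\ell_p})$ equals $\varphi^z$, where $z=\pi(\psi)$ and $\varphi=\psi^{-z}\in\pi^{-1}(0)$. The description of the sheets now follows from \eqref{formula}. If $\rho=(1-R(\varphi)^p)^{1/p}$, then $d(\psi)=\rho-\|z\|$, and
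$$R(\psi)^p+d(\psi)^p=R(\varphi)^p+\|z\|^p+(\rho-\|z\|)^p\le R(\varphi)^p+\rho^p=1.$$
Finally, let $0<\varepsilon<1$ and $(1-\varepsilon^p)^{1/p}<r<1$. Then $|\psi(f)|\le\|f\|_{rB_{\ell_p}}$ for all $\psi$ with $d(\psi)\ge\varepsilon$. So the Gelfand extension of $f$ is of bounded type.
\end{proof}

The last assertion of the theorem depends on the norm. The next example answers in the negative the question of \cite[Section 5]{CM} on unit balls of symmetrically regular spaces, a class which includes all reflexive spaces.

\begin{example}\label{renorming}
Let $1<p<\infty$, and let $E$ be $\ell_p$ with the equivalent norm $\|x\|=\max\{\|x\|_\infty,\|x\|_p/2\}$. There is $f\in H_b(B_E)$ whose Gelfand extension to $M_b(B_E)$ is not of bounded type.
\end{example}
\begin{proof}
Fix a free ultrafilter on $\mathbb N$. For $1/2\le t<1$, let $\varphi_t$ be the limit along it of the evaluations at $te_n$, where $(e_n)$ is the canonical basis. Then $\pi(\varphi_t)=0$. If $\|z\|<1/2$, then $\|z\|_\infty<1/2$, $\|z\|_p<1$ and $z_n\to0$, so
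$$R(\varphi_t^z)\le\limsup_n\|z+te_n\|\le\frac{1+t}2<1.$$
Thus $d(\varphi_t)\ge1/2$, and the set $\{\varphi_t:1/2\le t<1\}$ is $M_b(B_E)$-bounded.

For each integer $m\ge p$ we have
$$\sum_k|x_k|^m\le\|x\|_\infty^{m-p}\|x\|_p^p\le2^p\|x\|^m.$$
Hence $f(x)=\sum_{m\ge p}\sum_kx_k^m$ belongs to $H_b(B_E)$. But $\varphi_t(f)=\sum_{m\ge p}t^m$ tends to infinity as $t\to1$.
\end{proof}

\end{document}
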